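\documentclass[a4paper]{article}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\DRX}{\mathsf{DRX}}
\newcommand{\fDRX}{\mathsf{DRX_{vsf}}}
\newcommand{\DTMFA}{\mathsf{DTMFA}}
\newcommand{\fDTMFA}{\mathsf{DTMFA_{mcf}}}
\newcommand{\Macc}{\mathsf{DTMFA^{acc}}}
\newcommand{\Mrej}{\mathsf{DTMFA^{rej}}}
\newcommand{\DFA}{\mathsf{DFA}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\bind}[2]{\langle #1\colon #2\rangle}
\newcommand{\rr}[1]{\&#1}
\newcommand{\word}{\mathsf{word}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\goto}{\mathsf{goto}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
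\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}

\title{Equivalence and Inclusion of Deterministic\\ Regular Expressions With Back-References}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Freydenberger and Schmid introduced deterministic regular expressions with back-references, together with a model of deterministic memory automata. They showed that inclusion and equivalence are in $\PSPACE$ if no variable is used in a loop, and asked whether these problems are decidable in general. We answer both questions. Equivalence is decidable without any restriction, for the expressions and for the automata, and so minimization is effective. Inclusion is undecidable, even if either of the two sides is a fixed expression with one variable. For automata that use no memory in a loop, we determine the exact complexity: Equivalence is $\coNP$-complete, while inclusion is $\PSPACE$-complete.
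\end{abstract}

\section{Introduction}
Whoever rewrites a regular expression needs to know that the new expression matches the same words as the old one, or at least all of them. For classical regular expressions, finite automata answer both questions. This paper examines how much of this survives if the expressions may contain back-references, but have to be deterministic.

\subsubsection*{Deterministic REGEX}
A \emph{regex} is a regular expression that can store a matched factor in a variable and demand it again later. For instance, $\bind{x}{\ta^*}\,\tb\,\rr{x}$ describes the words $\ta^n\tb\ta^n$. For regex, matching is $\mathsf{NP}$-complete (Aho~\cite{aho}), disjointness is undecidable (Carle and Narendran~\cite{cn}), and so is equivalence; nor can a shortest equivalent regex be computed (Freydenberger~\cite{fre}).

Freydenberger and Schmid~\cite{fs} extended the determinism of Br\"uggemann-Klein and Wood~\cite{bw} to regex. The resulting class $\DRX$ can be matched efficiently, by a translation into \emph{deterministic memory automata with trap-state} ($\DTMFA$), which build on a model of Schmid~\cite{sch16}. Their main positive result on static analysis~\cite[Theorem~11]{fs} places inclusion and equivalence in $\PSPACE$ for the \emph{variable-star-free} expressions $\fDRX$ and the \emph{memory-cycle-free} automata $\fDTMFA$. For the unrestricted classes, they prove that disjointness is undecidable, and pose inclusion and equivalence as open problems. The later algorithmic work on regex that we know of, such as~\cite{bgj,ku,sch19}, is concerned with matching.

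\subsubsection*{Transducers and HDT0L Systems}
An HDT0L system applies a sequence of morphisms to a word. Culik and Karhum\"aki~\cite{ck} proved that one can decide whether two such systems agree on all sequences; see also Honkala~\cite{hon}. Filiot and Reynier~\cite{fr} transferred this to the streaming string transducers of Alur and \v{C}ern\'y~\cite{ac}, with copying allowed. To our knowledge, the complexity of these problems is open, and the best upper bound is the Ackermannian one that comes from polynomial automata (Benedikt et al.~\cite{bdsw}).

These results compare functions. To use them for languages, we show that the language of a deterministic regex is the range of a transduction that depends \emph{only on the language}.

\subsubsection*{Results}
We first remove the restriction on variables in loops:
\begin{enumerate}
\item Equivalence is decidable for $\DTMFA$, and hence for $\DRX$ (Theorem~\ref{thm:eq}). Both can be minimized effectively.
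\item Equivalence for $\DRX$ reduces to HDT0L sequence equivalence in exponential time, and there is a converse reduction in polynomial time (Theorems~\ref{thm:eq} and~\ref{thm:hard}). Thus, one problem is elementary, or primitive recursive, if and only if the other is.
\item Inclusion is undecidable for $\DRX$ over two letters. Either side can be a fixed expression with one variable (Theorem~\ref{thm:inc}), whereas the problem is decidable if one side has no variable (Proposition~\ref{prop:reg}).
\end{enumerate}
For $\DTMFA$, undecidability of inclusion already follows from closure under complement and undecidability of disjointness~\cite[Theorems~3 and~9]{fs}. That argument is not available for $\DRX$, whose languages are not closed under complement.

We then return to the classes of~\cite[Theorem~11]{fs}:
\begin{enumerate}\setcounter{enumi}{3}
\item Equivalence for $\fDTMFA$ is $\coNP$-complete (Theorem~\ref{thm:conp}). In particular, the upper bound for $\fDRX$ drops from $\PSPACE$ to $\coNP$.
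\item Inclusion is $\PSPACE$-complete already for $\fDRX$ (Theorem~\ref{thm:pspace}).
\end{enumerate}
We do not determine the exact complexity of equivalence for $\DRX$ or for $\fDRX$.

\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the models and states the results that we import. Section~\ref{sec:clean} develops a normal form for memory automata. Sections~\ref{sec:eq} and~\ref{sec:inc} treat equivalence and inclusion in general, and Section~\ref{sec:vsf} treats the restricted classes. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
Let $\Sigma$ be a finite alphabet, $\eps$ the empty word, and $\Sigma^{\le D}$ the set of words of length at most $D$. The models below are those of~\cite{fs}; we cite that paper by the numbering of its arXiv version.

\subsection{Deterministic Regex}
Regex are built from $\eps$, terminals, and \emph{references} $\rr{x}$, using concatenation, $\vee$, Kleene plus, and \emph{bindings} $\bind{x}{\alpha}$, where $x$ must not occur in $\alpha$. We write $\alpha^*$ for $\eps\vee\alpha^+$, a set of letters for their disjunction, and $\rr{(x_1\cdots x_n)}$ for $\rr{x_1}\cdots\rr{x_n}$. Replacing $\bind{x}{\beta}$ by $[_x\,\beta\,]_x$ and $\rr{x}$ by $x$ turns a regex $\alpha$ into an ordinary regular expression, whose words are the \emph{ref-words} of $\alpha$. A ref-word is evaluated from left to right: Each $x$ is replaced by the value of the closest factor $[_x\cdots]_x$ to its left, or by $\eps$ if there is none, and brackets are dropped. The resulting words form $\lang(\alpha)$.

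To define determinism, we mark each terminal, reference, and bracket with its position in $\alpha$. Let $r$ be a prefix of a marked ref-word, and let $\gamma$ be a sequence of marked brackets. We call $\gamma$ a \emph{final move} after $r$ if $r\gamma$ is a marked ref-word. For a marked terminal or reference $\chi$, we call $\gamma\chi$ a \emph{proper move} after $r$ if $r\gamma\chi$ is a prefix of a marked ref-word. The following restates~\cite[Definition~3]{fs}.

\begin{definition}
A regex is \emph{deterministic} if, after every $r$, there is at most one final move, and any two distinct proper moves end in terminals that are different letters. The set of these regex is $\DRX$. The subset $\fDRX$ consists of those without a binding or reference under a Kleene plus.
\end{definition}

\subsection{Memory Automata}
A $\DTMFA$ is a finite automaton with $k$ \emph{memories}. Each memory has a \emph{content} in $\Sigma^*$ and a \emph{status}, open or closed. Initially, all are empty and closed. A transition has a label in $\Sigma\cup\{\eps\}\cup\{1,\dots,k\}$ and at most one instruction for each memory: \emph{open} (empty it and open it), \emph{close}, or \emph{reset} (empty it and close it). After executing its instructions, the transition consumes a word and appends it to all open memories. For a label in $\Sigma\cup\{\eps\}$, this word is the label. A transition with label $i$ is a \emph{recall}; it closes memory $i$ and consumes its content. Each state has at most one transition per label, and a state with an $\eps$-transition or a recall has no other transition.

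A recall \emph{fails} if the remaining input is non-empty and does not begin with the recalled content.\footnote{This is the reading used in the proof of~\cite[Theorem~10]{fs}. Our results also hold if recalling a non-empty content fails on empty input. In the proof of Lemma~\ref{lem:clean}, one then makes the states with a recall final before complementing.} The automaton then enters the \emph{trap-state}, a sink that consumes the rest of the input. A word is accepted if its run reaches a final state with no input left. We write $\Macc$ and $\Mrej$ for the automata whose trap-state is final and non-final, respectively.

A \emph{memory transition} is a recall or a transition with an instruction. The class $\fDTMFA$ consists of the automata, of either kind, in which no memory transition lies on a cycle.

\begin{fact}[{\cite[Theorem~4 and Section~6]{fs}}]\label{fact:glushkov}
Every $\alpha\in\DRX$ can be converted in polynomial time into an equivalent $\Mrej$, its Glushkov automaton. If $\alpha\in\fDRX$, this automaton is in $\fDTMFA$.
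\end{fact}

\subsection{Transducers and Word Equations}
An instance of \emph{HDT0L sequence equivalence} consists of an alphabet $X$, morphisms $h_1,\dots,h_r\colon X^*\to X^*$ and $g\colon X^*\to\{\ta,\tb\}^*$, and words $u,v\in X^*$. For a sequence $I=i_1\cdots i_t$ over $\{1,\dots,r\}$, let $g_I:=g\circ h_{i_1}\circ\dots\circ h_{i_t}$. The question is whether $g_I(u)=g_I(v)$ for all $I$. The usual version with two systems takes this form after a disjoint union and a binary encoding of the output.

A \emph{streaming string transducer} (SST) is a $\DFA$ with finitely many registers, which hold words and are initially empty. Each transition simultaneously replaces every register by a concatenation of registers and output letters; a register may be used several times. Each final state names a concatenation of registers as the output. Thus, an SST computes a partial function.

\begin{fact}\label{fact:sst}
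The problem whether two SST compute the same partial function reduces in polynomial time to HDT0L sequence equivalence~\cite{fr}, which is decidable~\cite{ck}.
\end{fact}

The last fact is needed only in Section~\ref{sec:vsf}. It combines the theorem of Nowotka and Saarela~\cite{ns} that a finite solution set has at most three elements with the description of infinite solution sets by Laine and Plandowski~\cite{lp}.

\begin{fact}\label{fact:onevar}
Let $U_1,U_2\in(\Sigma\cup\{Y\})^*$ be distinct. If the equation $U_1=U_2$ in the unknown $Y$ has at least four solutions, its solution set is $(\mu\nu)^*\mu$ for some words $\mu,\nu$ with $\mu\nu\ne\eps$.
\end{fact}

\section{Clean Memory Automata}\label{sec:clean}
During a recall, a $\Mrej$ admits only one continuation of its input. This observation underlies the Jumping Lemma~\cite[Lemma~1]{fs}, and it is also our starting point. To exploit it, we first remove useless states and steps that consume nothing.

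\begin{definition}
A $\Mrej$ is \emph{clean} if it has no $\eps$-transition, never recalls an empty memory, and each of its states lies on a path of the transition graph from the initial state to a final state. Here the trap-state is omitted: A run \emph{dies} if input remains and no transition applies. The automaton without states counts as clean, and accepts $\emptyset$.
\end{definition}

By a \emph{path}, we mean a sequence $\pi$ of consecutive transitions that begins in the initial state; $|\pi|$ is their number. Every path is the run on exactly one word $\word(\pi)$, which is obtained by following $\pi$ and supplying the current content at every recall. The run on any word with prefix $\word(\pi)$ begins with $\pi$. The language of a clean automaton consists of the words of its \emph{accepting} paths, that is, of those that end in a final state.

A clean automaton is \emph{$m$-tame} if each path visits at most $m$ distinct states and contains at most $m$ memory transitions. In that case, each path can be extended to an accepting one by fewer than $m$ transitions.

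For $M\in\Mrej$, let $K(M):=\lang(M)$, and for $M\in\Macc$, let $K(M):=\Sigma^*\setminus\lang(M)$. The next construction is essentially the one of~\cite[Theorem~3]{fs}. We repeat it because we need the bound on tameness.

\begin{lemma}\label{lem:clean}
Given $M\in\DTMFA$, we can compute in exponential time a clean $N$ with the same memories and $\lang(N)=K(M)$. If $M\in\fDTMFA$ has $n$ states, then $N$ is $(2n+1)(n+1)$-tame.
\end{lemma}
\begin{proof}
As a target of explicit transitions, we treat the trap-state as an ordinary state with a loop for every letter. We add a non-final sink, which receives the missing letter transitions of all states that have neither an $\eps$-transition nor a recall. Next, we record in the state the \emph{profile}: the status of each memory, and whether it is empty. Recalls of empty memories can then be relabeled with $\eps$.

From each state $q$, follow the $\eps$-transitions, and make $q$ final if a final state is met. If this never stops, send every letter from $q$ to the sink. If it stops in $q'$, give $q$ the transitions of $q'$, preceded by the instructions on the way. Any sequence of instructions for one memory acts like a single instruction. Moreover, a memory that $q'$ recalls is non-empty, so it was neither opened nor reset on the way. Now delete all $\eps$-transitions.

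The language is unchanged, and every input either causes a failure or is exhausted in exactly one state. If $M\in\Macc$, we exchange final and non-final states and let failures reject, which complements the language. Deleting all states that lie on no accepting path yields $N$.

Let $M\in\fDTMFA$. A path of $N$ expands into a path of $M$, possibly followed by steps to and in the sink. The memory transitions of this expansion have distinct sources, so there are at most $n$ of them. The profile can change only at a memory transition or at the first consuming step after one. Hence at most $2n+1$ profiles occur, each with at most $n+1$ states.
\end{proof}

Let $N$ be clean and $B\ge1$. We call $N$ \emph{$B$-bounded} if no path contains a recall of a word that is longer than $B$. The words of those accepting paths that contain no such recall are accepted by a $\DFA$ $N[B]$. It simulates $N$, stores each content of length at most $B$ in its state, and remembers of the other contents only that they are too long. By exploring these finitely many abstract configurations, we can also decide whether $N$ is $B$-bounded. If it is, then $\lang(N)=\lang(N[B])$.

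\begin{lemma}\label{lem:full}
Let $N$ be clean, with $s$ states and $k$ memories, and let $D\ge s(2|\Sigma|+4)^k$. Then $p\Sigma^{\le D}\subseteq\lang(N)$ implies $p\Sigma^*\subseteq\lang(N)$, for every word $p$. If $N$ is $m$-tame, it suffices that $D\ge3m(m+1)$.
\end{lemma}
\begin{proof}
Suppose that $p\in\lang(N)$, and that $vc$ with $c\in\Sigma$ is a shortest word such that $pvc\notin\lang(N)$. We show $|vc|\le D$. For every prefix $v'$ of $v$, the word $pv'$ is accepted and is therefore the word of a path. So, after $p$, each transition of the run on $pv$ consumes exactly one letter.

The \emph{view} of a configuration consists of the state, the statuses, and the contents, where each content of length at least two is replaced by the symbol ``long''. The view determines whether a transition consumes exactly a given letter and, if so, the next view. If two of the $|v|+1$ configurations from $p$ to $pv$ had the same view, we could delete the factor between them and obtain a shorter rejected word. Hence $|vc|$ is at most the number of views, which is $s(2|\Sigma|+4)^k$.

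If $N$ is $m$-tame, the memory transitions divide these configurations into at most $m+1$ groups. Within a group, closed memories do not change, and open ones are long after two steps. Each group therefore shows at most $3m$ views.
\end{proof}

\begin{lemma}\label{lem:compl}
Let $N_1,N_2$ be clean, and let $D$ be as in Lemma~\ref{lem:full} for $N_2$. Suppose that after a path with word $p$, the automaton $N_1$ recalls a word $v$ with first letter $c$ and $|v|>D+1$. Then some word of $pc\Sigma^{\le D}$ is in neither language, or every word of $\lang(N_1)$ with prefix $pv$ is in both. In particular, $\lang(N_1)\ne\Sigma^*\setminus\lang(N_2)$.
\end{lemma}
\begin{proof}
The words of $pc\Sigma^{\le D}$ are too short for the recall, so $N_1$ rejects them. If $N_2$ accepts all of them, it accepts all of $pc\Sigma^*$. As $N_1$ is clean, it accepts some word with prefix $pv$.
\end{proof}

This extends~\cite[Proposition~5]{fs} from unary to arbitrary alphabets:

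\begin{corollary}
A language is accepted by both a $\Mrej$ and a $\Macc$ if and only if it is regular.
\end{corollary}
\begin{proof}
Such a language and its complement have clean automata by Lemma~\ref{lem:clean}, and these are bounded by Lemma~\ref{lem:compl}. The converse is trivial.
\end{proof}

\section{Equivalence}\label{sec:eq}
We view the prefixes of a language as a tree, and contract its non-branching parts as in a compact trie. For a clean automaton, the contracted tree has a regular shape, and an SST computes the word at each of its nodes.

\subsection{Junctions and Addresses}
Let $L\ne\emptyset$. For a prefix $p$ of a word of $L$, let $\nxt_L(p)$ be the set of letters $c$ such that $pc$ is also such a prefix. We call $p$ a \emph{junction} of $L$ if $p\in L$ or $|\nxt_L(p)|\ge2$. Any other prefix has exactly one next letter. Hence every prefix $p$ has a shortest extension $\widehat p$ that is a junction, and $\widehat p$ is a prefix of all junctions that extend $p$.

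Let ${\star}\notin\Sigma$. If a junction $p$ has exactly one next letter, its only \emph{direction} is $\star$, which stands for that letter. Otherwise, its directions are the letters of $\nxt_L(p)$, each standing for itself.

\begin{definition}
The partial function $\tau_L\colon(\Sigma\cup\{\star\})^*\to\Sigma^*$ is given by $\tau_L(\eps):=\widehat{\eps}$, and by $\tau_L(ud):=\widehat{pc}$ whenever $p=\tau_L(u)$ and $d$ is a direction of $p$ that stands for $c$. We call $u$ the \emph{address} of $\tau_L(u)$. Let $f_L$ be the restriction of $\tau_L$ to the addresses $u$ with $\tau_L(u)\in L$.
\end{definition}

By induction on its length, every junction has an address. Thus $L$ is the range of $f_L$, and
\begin{equation}\label{eq:canon}
L_1=L_2\quad\Longleftrightarrow\quad f_{L_1}=f_{L_2}.
\end{equation}

\begin{example}
For $L=\{w\mathtt{c}w\mid w\in\{\ta,\tb\}^*\}$, the junctions are the words $w$ and $w\mathtt{c}w$, and $f_L(w\mathtt{c})=w\mathtt{c}w$. For $L=\{\ta^{n^2}\mid n\ge0\}$, we have $f_L({\star}^n)=\ta^{n^2}$.
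\end{example}

Now let $N$ be clean with $L=\lang(N)\ne\emptyset$. A \emph{junction state} is a state that is final or has at least two outgoing transitions. Every other state has exactly one, and these states form no cycle, since they can reach a final state. Therefore, each transition that leaves a junction state continues in a unique way up to the next junction state. We call this sequence of transitions a \emph{link}. Likewise, the \emph{initial link} is the possibly empty path up to the first junction state. The length of a link is at most the number of states of $N$, and at most $m$ if $N$ is $m$-tame.

We label a link with $\star$ if it is the only one that leaves its source, and with the letter of its first transition otherwise. The junction states and the links form a partial $\DFA$, the \emph{link automaton}, which starts at the end of the initial link. If it can read $u$, let $\pi_u$ be the initial link followed by the links for $u$.

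\begin{lemma}\label{lem:links}
The link automaton can read $u$ if and only if $u$ is an address for $L$. In this case, $\tau_L(u)=\word(\pi_u)$, and $\tau_L(u)\in L$ if and only if $\pi_u$ is accepting.
\end{lemma}
\begin{proof}
Let $p$ be a prefix of a word of $L$. If $p$ ends strictly inside a recall of the run on that word, then $p\notin L$, and the recalled content prescribes the next letter. So $p$ is not a junction.

Otherwise, $p=\word(\pi)$ for a path $\pi$, which is unique because every transition consumes input. Let $\pi$ end in $q$. Then $p\in L$ if and only if $q$ is final. Each transition from $q$ consumes a non-empty word and can be extended to an accepting path, and several transitions from $q$ are labeled with distinct letters. So taking the first consumed letter is a bijection from these transitions onto $\nxt_L(p)$.

Hence the junctions are exactly the words of the paths that end in junction states, and the directions of a junction are the labels of the outgoing links. The claim follows by induction on $|u|$.
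\end{proof}

\subsection{The Decision Procedure}
\begin{theorem}\label{thm:eq}
Given $M_1,M_2\in\DTMFA$, it is decidable whether $\lang(M_1)=\lang(M_2)$. If both are in $\Mrej$ or both are in $\Macc$, the problem reduces in exponential time to HDT0L sequence equivalence. The same holds for equivalence of $\DRX$.
\end{theorem}
\begin{proof}
By Fact~\ref{fact:glushkov}, it suffices to consider automata. We compute clean $N_j$ with $L_j:=\lang(N_j)=K(M_j)$.

\subparagraph*{Trap-states of the same kind:} We have to decide whether $L_1=L_2$. This is trivial if some $N_j$ has no states, so assume that both languages are non-empty. Let $s$ bound the number of states of both $N_j$. With a new symbol $\sharp$, we pad an address $u=d_1\cdots d_t$ to
\[\mathsf{pad}(u):=\sharp^s\,d_1\sharp^s\cdots d_t\sharp^s.\]

We define an SST $T_j$ with one register for each memory of $N_j$ and an output register $o$. Its state holds a state of $N_j$, the statuses of the memories, and a counter that checks the padding. On a direction $d$, it executes the first transition of the link labeled $d$, and it rejects if there is no such link. On $\sharp$, it executes the unique next transition, unless it is in a junction state, in which case it waits. To execute a transition of $N_j$, let $v$ be its letter, or the register of the memory that it recalls. Then $T_j$ empties the registers of the memories that are opened or reset, and appends $v$ to $o$ and to the registers of all memories that are now open. At the end of a correctly padded input, $T_j$ outputs $o$ if the state of $N_j$ is final.

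By Lemma~\ref{lem:links}, $T_j$ maps $\mathsf{pad}(u)$ to $f_{L_j}(u)$ whenever the latter is defined, and it is undefined on all other inputs. By~\eqref{eq:canon}, $L_1=L_2$ holds if and only if $T_1$ and $T_2$ compute the same function. Both can be constructed from $M_1,M_2$ in exponential time, and Fact~\ref{fact:sst} applies.

\subparagraph*{Trap-states of different kinds:} We have to decide whether $L_1=\Sigma^*\setminus L_2$. Choose $D$ so that Lemma~\ref{lem:full} applies to both $N_j$. If one of them is not $(D+1)$-bounded, the answer is negative by Lemma~\ref{lem:compl}. Otherwise, we compare the finite automata $N_1[D+1]$ and $N_2[D+1]$.
\end{proof}

Up to renaming, there are only finitely many expressions or automata over $\Sigma$ of a given size, and determinism is decidable~\cite[Theorem~4]{fs}. Testing all smaller candidates gives the following.

\begin{corollary}
For each $\alpha\in\DRX$, a shortest equivalent deterministic regex can be computed. For each $\DTMFA$, an equivalent $\DTMFA$ of smallest size can be computed.
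\end{corollary}

\subsection{A Converse Reduction}
The use of HDT0L systems cannot be avoided, because deterministic regex can simulate them.

\begin{lemma}\label{lem:sim}
Given $X$, $h_1,\dots,h_r$, and $g$, we can construct in polynomial time a regex $\gamma$ over $\{\ta,\tb\}$ with the following properties.
\begin{enumerate}
\item The regex $\gamma\delta$ is deterministic for every concatenation $\delta$ of terminals and references.
\item The regex $\gamma$ has exactly one ref-word for each non-empty sequence $I$. At its end, each $x\in X$ holds $g_I(x)$. For $I\ne J$, its value $w_I$ is not a prefix of $w_J$.
\item If $g(X)\subseteq\ta^*$, then $w_I$ ends with $\tb\tb$ and contains no other occurrence of $\tb\tb$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use variables $x$ and $x'$ for each $x\in X$, and write $\prod$ for concatenation in a fixed order. Define
\begin{align*}
\eta_i&:=\prod_{x\in X}\bind{x'}{\rr{h_i(x)}}\ \prod_{x\in X}\bind{x}{\rr{x'}},\\
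\sigma_r&:=\ta\,\eta_r,\qquad \sigma_i:=(\ta\,\eta_i\vee\tb\ta\,\sigma_{i+1})\quad\text{for }i<r,\\
\gamma&:=\Bigl(\prod_{x\in X}\bind{x}{g(x)}\Bigr)\,(\ta\,\sigma_1)^+\,\tb\tb.
\end{align*}
The only choices are those in the $\sigma_i$ and at the end of the loop, and each is a choice between the terminals $\ta$ and $\tb$. This gives determinism. It also shows that $w_I$ and $w_J$ have different letters at the first choice in which they differ. Passing through $\eta_i$ replaces the valuation $g_I$ of $X$ by $g_I\circ h_i$. Finally, if $g(X)\subseteq\ta^*$, all references produce words from $\ta^*$, and every $\tb$ inside the loop is followed by $\ta$.
\end{proof}

\begin{theorem}\label{thm:hard}
HDT0L sequence equivalence reduces in polynomial time to equivalence of $\DRX$ over $\{\ta,\tb\}$.
\end{theorem}
\begin{proof}
After adding the identity to the $h_i$, we may restrict the question to non-empty $I$. The deterministic regex $\gamma\,\rr{u}$ and $\gamma\,\rr{v}$ describe the words $w_I\,g_I(u)$ and $w_I\,g_I(v)$, respectively. As no $w_I$ is a prefix of another, the two languages are equal if and only if $g_I(u)=g_I(v)$ for all $I$.
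\end{proof}

\section{Inclusion}\label{sec:inc}
Equal languages have the same junctions. If one language is merely contained in the other, the larger one may branch in the middle of a recall for the smaller one. The expression on the right can then take apart what the expression on the left repeats, and this suffices for undecidability. Let
\[
\alpha_0:=\bind{x}{\ta^*}\,\tb\,\bigl((\rr{x}\,\tb)^4\bigr)^*,\qquad
\beta_0:=\ta^*\tb(\ta^+\tb)^*\tb\,\bind{y}{\ta^*}\,\tb\,\rr{y}\,\ta^+.
\]
Both are deterministic, and $\beta_0$ is even variable-star-free.

\begin{theorem}\label{thm:inc}
Over $\{\ta,\tb\}$, both of the following problems are undecidable:
\begin{enumerate}
\item Given $\alpha\in\DRX$ with twelve variables, is $\lang(\alpha)\subseteq\lang(\beta_0)$?
\item Given $\beta\in\DRX$ with three variables, is $\lang(\alpha_0)\subseteq\lang(\beta)$?
\end{enumerate}
\end{theorem}
\begin{proof}
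We give a separate reduction for each problem.

\subparagraph*{Fixed right side:} We use the classical arithmetization of Post's Correspondence Problem (cf.~\cite{ss}). Let $(s_1,t_1),\dots,(s_r,t_r)$ be an instance over $\{1,2\}$. Read as ternary numerals, distinct words over $\{1,2\}$ have distinct values. For $I=i_1\cdots i_n$, let $S$ and $T$ be the values of $s_{i_1}\cdots s_{i_n}$ and $t_{i_1}\cdots t_{i_n}$. Appending $i$ to $I$ multiplies $S$ by $3^{|s_i|}$ and adds the value of $s_i$, and likewise for $T$. So it replaces each of
\[1,\quad S,\quad T,\quad S^2,\quad ST,\quad T^2\]
by a linear combination of these six numbers, with non-negative integer coefficients that depend only on $i$.

Let $X$ contain a letter $x_e$ for each of these monomials $e$. Let $h_i(x_e)$ contain each letter as often as its coefficient in the combination for $e$. Let $g(x_1):=\ta$, and let $g$ erase the other letters. Then $g_I(x_e)=\ta^e$. With $\gamma$ from Lemma~\ref{lem:sim}, the deterministic regex
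\[\alpha:=\gamma\;\rr{x_{ST}}\,\rr{x_{ST}}\;\tb\;\rr{x_{S^2}}\,\rr{x_{T^2}}\]
describes the words $w_I\,\ta^{2ST}\,\tb\,\ta^{S^2+T^2}$ for non-empty $I$. The subexpression $\ta^*\tb(\ta^+\tb)^*\tb$ of $\beta_0$ matches the input up to and including the first $\tb\tb$, which is exactly $w_I$. So the word for $I$ is in $\lang(\beta_0)$ if and only if $S^2+T^2>2ST$, that is, $S\ne T$. Hence the inclusion holds if and only if the instance has no solution.

\subparagraph*{Fixed left side:} Consider a machine with two counters $c_1,c_2$ and instructions $0,\dots,n-1$, where $n\ge1$. An instruction either increments $c_j$ and jumps to $q'$; or it jumps to $q'$ if $c_j=0$, and otherwise decrements $c_j$ and jumps to $q''$. The machine starts at instruction $0$ with $c_1=c_2=0$, and it halts by jumping to $n$. It is undecidable whether it halts~\cite{min}.

A word of $\lang(\alpha_0)$ consists of identical \emph{blocks} $\ta^\ell\tb$: a first block, followed by any number of \emph{rounds} of four blocks. We represent a number $c\le\ell$ by the content $\ta^{\ell-c}$, so that a reference at the beginning of a block leaves $\ta^c\tb$ to be read. The variables $z,y_1,y_2$ represent the instruction number $q$ and the counters. First, let
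\[\goto_0:=\bind{z}{\ta^*}\,\tb,\qquad \goto_{q+1}:=(\tb\vee\ta\,\goto_q).\]
Then $\goto_q$ matches one block. It makes $z$ represent $q$ if $q\le\ell$, and leaves $z$ unchanged otherwise. For an instruction $q$ of the first or the second kind, respectively, let
\begin{align*}
\iota_q&:=\rr{y_j}\,\bind{y_j}{\ta^*}\,\tb\;\rr{y_j}\,
 \bigl(\tb\,\bind{y_j}{\eps}\,\ta^*\tb\ \vee\ \ta\,\bind{y_j}{\ta^*}\,\tb\,\goto_{q'}\bigr),\\
\iota_q&:=\rr{y_j}\,\bigl(\tb\,\ta^*\tb\,\goto_{q'}\ \vee\
 \ta\,\bind{y_j}{\ta^*}\,\tb\;\rr{y_j}\,\bind{y_j}{\ta^*}\,\tb\,\goto_{q''}\bigr).
\end{align*}
Each matches three blocks. In the first expression, the content of $y_j$ changes from $\ta^{\ell-c}$ to $\ta^c$, and then to $\ta^{\ell-c-1}$. The exception is $c=\ell$, where the left alternative restores $y_j$ and leaves $z$ unchanged. In the second expression, the left alternative is taken if $c=0$. Otherwise, the content of $y_j$ changes to $\ta^{c-1}$, and then to $\ta^{\ell-c+1}$. Finally, let
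\begin{align*}
\delta_{n-1}&:=\tb\,\iota_{n-1},\qquad \delta_q:=(\tb\,\iota_q\vee\ta\,\delta_{q+1})\quad\text{for }q<n-1,\\
\beta&:=\bind{z}{\bind{y_1}{\bind{y_2}{\ta^*}}}\,\tb\,(\rr{z}\,\delta_0)^*.
\end{align*}
Every choice between proper moves is a choice between one move that ends in $\ta$ and one that ends in $\tb$. After the first block and after each iteration of the outer loop, there is one proper move, namely $\rr{z}$, and one final move. So $\beta$ is deterministic.

After the first block, the variables represent $(q,c_1,c_2)=(0,0,0)$. If $q<n$, then $\rr{z}\,\delta_0$ uses one block to select $\iota_q$. It thus matches exactly one round, after which the variables again represent numbers that are at most $\ell$. If $q=n$, the next block cannot be matched.

For $\ell<n$, the value $q=n$ never occurs. For $\ell\ge n$, the triple follows the computation of the machine until an increment would exceed $\ell$, and it stays constant from then on. So, if the machine does not halt, $\lang(\alpha_0)\subseteq\lang(\beta)$. If it halts after $t$ steps, the word with $\ell=\max(n,t)$ and $t+1$ rounds is not in $\lang(\beta)$.
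\end{proof}

The single variable of $\alpha_0$ and of $\beta_0$ is necessary:

\begin{proposition}\label{prop:reg}
Given $M\in\DTMFA$ and a $\DFA$ $A$, both $\lang(M)\subseteq\lang(A)$ and $\lang(A)\subseteq\lang(M)$ are decidable.
\end{proposition}
\begin{proof}
As $A$ can be complemented, Lemma~\ref{lem:clean} allows us to replace $M$ by a clean $N$. For $\lang(N)\subseteq\lang(A)$, we explore the paths of $N$ while keeping only the state of $N$, the state of $A$, the statuses, and the transformations that the contents induce on the states of $A$. This information is finite, and each transition of $N$ determines its update.

Next, let $A$ have $s$ states. We claim that $\lang(A)\subseteq\lang(N)$ if and only if $\lang(A)\subseteq\lang(N[s])$. One direction is trivial. For the other, suppose that $N$ accepts some $w\in\lang(A)$ with a recall of more than $s$ letters, which begins with the letter $c$ after the prefix $p$. Then $pcv\in\lang(A)$ for some $v$ with $|v|<s$. This word is too short for the recall, so it is not in $\lang(N)$.
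\end{proof}

\section{The Variable-Star-Free Case}\label{sec:vsf}
The $\PSPACE$ algorithm of~\cite{fs} reduces equivalence to inclusion, and inclusion to word equations with regular constraints. We show instead that inequivalent automata from $\fDTMFA$ are separated by a word with a short description.

\subsection{Short Witnesses}
Let $N_1,N_2$ be clean and $m$-tame, with $L_j:=\lang(N_j)$. We call a word \emph{$R$-short} if it has length at most $R$, or if it has the form $\word(\pi)v$ for a path $\pi$ of $N_1$ or $N_2$ and $|\pi|+|v|\le R$. The length of such a word may be exponential in $R$.

\begin{lemma}\label{lem:short1}
If $L_1\ne L_2$, then an $O(m^4)$-short word lies in exactly one of them.
\end{lemma}
\begin{proof}
If one language is empty, take a shortest accepting path for the other. Otherwise, write $\tau_j$ for $\tau_{L_j}$. The \emph{type} of a junction state says whether it is final and which labels its outgoing links have. Call $u$ \emph{bad} if both link automata can read it, and they reach states of different types or $\tau_1(u)\ne\tau_2(u)$. If no $u$ were bad, Lemma~\ref{lem:links} would give $f_{L_1}=f_{L_2}$. So we can choose a shortest bad $u$.

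\subparagraph*{The length of $u$:} We claim that $|u|\le4m^2(2m+1)$. Run both link automata in parallel on $u$. This visits at most $m^2$ distinct pairs of states. If the types differ at the end, no pair repeats, by minimality. So assume $\tau_1(u)\ne\tau_2(u)$.

Call a step \emph{exceptional} if it is the last one, or if one of its two links contains a memory transition. There are at most $2m+1$ such steps. In any other step, each link consumes a fixed non-empty word. These two words are equal, since no proper prefix of $u$ is bad. It suffices to show that there are no $4m^2$ consecutive steps that are not exceptional.

In such a stretch, some pair of states would occur five times. The stretch then consumes a word $y=xv_1v_2v_3v_4z$, where the $v_i$ are non-empty and are consumed by loops on this pair. For $J\subseteq\{1,2,3,4\}$, let $u_J$ and $y_J$ result from $u$ and $y$ by keeping only the loops in $J$. The only effect of the stretch is to consume its word and to append it to the open memories. Hence there are $U_1,U_2\in(\Sigma\cup\{Y\})^*$ such that, for all $J$, substituting $y_J$ for $Y$ in $U_j$ gives $\tau_j(u_J)$.

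The word $y$ does not solve $U_1=U_2$. By minimality of $u$, every $y_J$ for a proper subset $J$ does, and these words have at least four different lengths. By Fact~\ref{fact:onevar}, the solution set is $(\mu\nu)^*\mu$. As $xz$ is a solution, we can write the infinite word $(\mu\nu)^\omega$ as $x\xi$, where $z$ is a prefix of $\xi$. As $xv_iz$ is also a solution, $v_i$ is a prefix of $\xi$ whose length is a multiple of $|\mu\nu|$. So $v_i\xi=\xi$ for all $i$. It follows that $y$ is a prefix of $(\mu\nu)^\omega$ whose length exceeds $|xz|$ by a multiple of $|\mu\nu|$. Then $y$ is a solution, which is a contradiction.

\subparagraph*{From $u$ to a word:} Let $R:=(|u|+2)m$. Suppose that the word of every accepting path of $N_1$ or $N_2$ with at most $R$ transitions is in both languages. Let $u'$ be a prefix of $u$, and $p=\tau_j(u')$. The path for $p$ has at most $R-m$ transitions. After any further transition, it can be completed to an accepting path of length at most $R$. Therefore,
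\begin{equation}\label{eq:transfer}
p\in L_j\ \Rightarrow\ p\in L_{3-j},\qquad\text{and}\qquad \nxt_{L_j}(p)\subseteq\nxt_{L_{3-j}}(p).
\end{equation}
In particular, $p$ is a junction of both languages.

Now $\tau_1(u)$ and $\tau_2(u)$ are the shortest junctions of $L_1$ and $L_2$ that extend one and the same word. For $u=\eps$, this word is $\eps$. For $u=u'd$, we have $\tau_1(u')=\tau_2(u')$, and by~\eqref{eq:transfer}, $d$ stands for the same letter in both languages. As both $\tau_j(u)$ are junctions of both languages, each is a prefix of the other, and so they are equal. By~\eqref{eq:transfer}, the two types agree as well. Thus $u$ is not bad, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:short2}
If $L_1\ne\Sigma^*\setminus L_2$, then an $O(m^3)$-short word lies in both languages or in neither.
\end{lemma}
\begin{proof}
Let $D:=3m(m+1)$ and $B:=D+1$.

First, assume that one of the automata, say $N_1$, is not $B$-bounded. Let $\pi$ be a shortest path after which $N_1$ recalls more than $B$ letters. Suppose that $\pi$ contains a stretch of $B+m+1$ transitions without a memory transition. Then we can remove a cycle that lies behind the first $B+1$ of them. The recalled content is either unchanged or contains a copy of the word of the shortened stretch. In both cases it is still longer than $B$, contrary to the choice of $\pi$. Hence $|\pi|\le m+(m+1)(B+m)$. By Lemma~\ref{lem:compl}, we obtain the required word either by appending at most $B$ letters to $\word(\pi)$, or by extending $\pi$ with the recall and fewer than $m$ further transitions.

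Second, assume that both automata are $B$-bounded, and let $w$ be a shortest word that is in both languages or in neither. Mark the positions of $w$ that either run consumes with a memory transition. If a run dies, also mark the next $B$ positions, as far as they exist; these letters determine that it dies. At most $2(m+1)B$ positions are marked, and the others form at most $2m+3$ intervals. Throughout such an interval, each run is dead or reads single letters without instructions.

Suppose that an interval has more than $B+m^2$ positions. Then the states of the surviving runs repeat simultaneously behind its first $B+1$ letters, and we delete the factor in between. This affects only the memories that are open in the interval. With or without the deletion, they contain more than $B$ letters. By boundedness, neither run attempts to recall one of them before it has been emptied. So both runs continue as before, and we have found a shorter word that is in both languages or in neither. This contradiction shows $|w|\le2(m+1)B+(2m+3)(B+m^2)$.
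\end{proof}

\subsection{Exact Complexity}
\begin{theorem}\label{thm:conp}
Equivalence for $\fDTMFA$ is $\coNP$-complete, and hardness holds over $\{\ta,\tb\}$. Equivalence for $\fDRX$ is in $\coNP$.
\end{theorem}
\begin{proof}
By Fact~\ref{fact:glushkov}, the second claim follows from the first.

\subparagraph*{Lower bound:} Let $\varphi$ be a formula in 3-conjunctive normal form. Following~\cite[proof of Proposition~8]{fs}, we represent truth by emptiness. An acyclic automaton has a memory $x_\lambda$ for each literal and a memory $y_j$ for each clause. For each propositional variable, it reads one letter to choose a truth value, and then reads an $\ta$, which it stores in the memory of the false literal. For each clause $j$, it reads $\ta$, $\tb\ta$, or $\tb\tb$ to select a literal $\lambda$, and recalls $x_\lambda$ while $y_j$ is open. It then recalls all $y_j$ while a memory $z$ is open, closes $z$, and reaches a state $q$. The content $\zeta$ of $z$ can be empty in $q$ if and only if $\varphi$ is satisfiable.

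We turn this emptiness into a difference between two languages. From $q$, the automaton reads $\ta$ and recalls $z$. In doing so, it stores $\ta$ in a new memory $t$ and $\ta\zeta$ in a new memory $z'$, and it reaches a state $q'$. From there, the automata $M_1$ and $M_2$ continue as follows:
\[
M_1\colon\ q'\xrightarrow{\text{recall }t}q_1\xrightarrow{\text{recall }z}q_2,
\qquad\qquad
M_2\colon\ q'\xrightarrow{\text{recall }z'}q_2.
\]
The state $q_2$ has no transitions, and only $q_1$ and the trap-state are final.

The two automata agree on inputs that do not reach $q'$. Otherwise, let $v$ be the input that remains in $q'$. They agree if $v=\eps$. For $v\ne\eps$, the automaton $M_2$ accepts if and only if $\ta\zeta$ is not a prefix of $v$, and $M_1$ accepts if and only if this is the case or $v=\ta$. So they disagree exactly if $v=\ta$ and $\zeta=\eps$. Thus $M_1$ and $M_2$ are equivalent if and only if $\varphi$ is unsatisfiable.

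\subparagraph*{Upper bound:} Let $M_1,M_2\in\fDTMFA$ be inequivalent, with at most $n$ states and $k$ memories each. The automata $N_j$ of Lemma~\ref{lem:clean}, which we do not construct, are $m$-tame for some $m=O(n^2)$. We apply Lemma~\ref{lem:short1} if the trap-states are of the same kind, and Lemma~\ref{lem:short2} otherwise. Either way, exactly one $M_j$ accepts some $R$-short word $w$, where $R$ is polynomial in $n$.

A \emph{straight-line program} is a context-free grammar that has one rule per nonterminal and no recursion. Each transition of a path extends the consumed word and at most $k$ contents by one concatenation each. So $w$ has a straight-line program of size $O((k+1)R)$. We guess such a program. It remains to simulate $M_j$ on $w$ in polynomial time, which needs only standard techniques for compressed words (see~\cite{loh}).

We store the input position in binary, and each content as an interval of $w$. The run contains at most $n$ memory transitions. Between them, $M_j$ acts like a $\DFA$ that stops when the next memory transition is due. We build a program for the remaining input, compute the transformation that each nonterminal induces on this $\DFA$, and descend in the program to find where and in which state it stops. A recall compares two factors of $w$. Both have programs of polynomial size, so they can be compared in polynomial time by Plandowski's algorithm~\cite{pla}.
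\end{proof}

Consequently, the question whether an $\alpha\in\fDRX$ has a shorter equivalent in $\fDRX$ lies in $\Sigma_2^{\mathsf p}$; the bound in~\cite{fs} was $\PSPACE$. The construction for the lower bound also applies to the unrestricted class.

\begin{corollary}
Equivalence for $\DTMFA$ is $\PSPACE$-hard.
\end{corollary}
\begin{proof}
It is $\PSPACE$-hard to decide whether given complete $\DFA$ over $\{1,\dots,r\}$ accept a common non-empty word~\cite{koz}. Let $X$ be the disjoint union of their state sets and $\{z\}$. Let $g$ map the initial states to $\ta$ and erase all other letters. Let $h_i(p)$ list the $i$-predecessors of the state $p$, and let $h_i(z)$ be the concatenation of the $h_i(p)$ over all non-final $p$. For non-empty $I$, we have $g_I(z)=\eps$ if and only if all automata accept $I$. Take the Glushkov automaton of $\gamma$ from Lemma~\ref{lem:sim}, let $q$ be the state for the last $\tb$, and construct $M_1$ and $M_2$ as above.
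\end{proof}

For inclusion, the bound of~\cite{fs} is optimal even for expressions.

\begin{theorem}\label{thm:pspace}
If the alphabet is part of the input, inclusion for $\fDRX$ is $\PSPACE$-complete, even if the left side has one variable and the right side has none.
\end{theorem}
\begin{proof}
The upper bound is~\cite[Theorem~11]{fs}. For the lower bound, consider a set $P=\{1,\dots,n\}$ of \emph{places} and \emph{actions} $t$ with $\pre(t),\post(t)\subseteq P$. An action changes a set $C$ of places to $(C\setminus\pre(t))\cup\post(t)$, and it \emph{misses} the places in $\pre(t)\setminus C$. Given a set $T$ of actions and two further actions $i,e$, we ask whether some sequence in $iT^*e$ misses no place when it starts from $\emptyset$.

This problem is $\PSPACE$-hard by the usual encoding of a linear bounded automaton. There is a place for each pair of a cell and a symbol, and for each pair of a head position and a state. The action $i$ creates the initial configuration, $T$ has an action for each transition at each position, and $e$ requires the accepting state on the first cell.

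We add an action $f$ with $\pre(f)=\post(f)=\emptyset$. To keep the sets below non-empty, we also add two actions outside $T$ for which $(\pre,\post)$ is $(P,\emptyset)$ and $(\emptyset,P)$, respectively. Let $A$ be the set of all actions, and $\Sigma:=A\cup\{\#\}$. For each place $p$, let
\begin{align*}
E_p&:=\{t\mid p\in\pre(t)\}, & U_p&:=\{t\mid p\in\pre(t)\setminus\post(t)\}\cup\{f\},\\
S_p&:=\{t\mid p\in\post(t)\setminus\pre(t)\}, & V_p&:=A\setminus U_p,\\
O_p&:=A\setminus(E_p\cup S_p).
\end{align*}
As in~\cite[Theorem~10]{fs}, the left side repeats one word, so that the right side can test each copy separately:
\[
\alpha:=\bind{x}{i\,T^*e\,f\,\#}\,(\rr{x})^{n-1},\qquad
\beta_p:=(O_p\vee S_pV_p^*U_p)^*\,(E_p\Sigma^*\vee\#\,\beta_{p+1}).
\]
In $\beta_n$, the alternative $\#\,\beta_{n+1}$ is omitted. All choices are between disjoint sets of letters, so $\alpha$ and $\beta_1$ are deterministic.

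While $\beta_p$ reads the $p$-th copy, it is between $S_p$ and $U_p$ exactly when $p$ is present. If an action misses $p$, the first such action selects the alternative $E_p\Sigma^*$, and the whole input is accepted. Otherwise, the iteration of the loop is complete after $f$, and $\#$ passes the next copy to $\beta_{p+1}$; for $p=n$, the input is rejected. So a word of $\lang(\alpha)$ lies outside $\lang(\beta_1)$ if and only if its sequence misses no place.
\end{proof}

\section{Conclusions and Further Directions}\label{sec:concl}
Determinism makes equivalence of regex decidable, but it does not do the same for inclusion. The two problems also differ for memory-cycle-free automata, where they are complete for $\coNP$ and $\PSPACE$, respectively. In both settings, the reason is that equivalent automata have to branch at the same prefixes.

The main question that we leave open is whether equivalence for $\DRX$ is elementary. By Theorems~\ref{thm:eq} and~\ref{thm:hard}, this is the same question as for HDT0L systems. Furthermore, our proof of $\coNP$-hardness uses an accepting trap-state, so equivalence for $\fDRX$ might be decidable in polynomial time. For inclusion, Theorem~\ref{thm:inc} covers neither unary alphabets nor the case that both sides have one variable. Finally, Theorem~\ref{thm:eq} makes it semi-decidable whether a $\DTMFA$ accepts the language of some deterministic regex. Whether this is decidable, as asked in~\cite{fs}, remains open.

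\end{document}
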